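\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\RR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\KK{\mathbb{K}}
\def\II{\mathbb{I}}
\def\1{\mathbf{1}}
\def\d{{\rm d}}
\def\th{\vartheta}

\begin{document}
\title{On Threshold Estimation for\\ Recurrent Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the thresholds at which the drift of a continuously
observed scalar diffusion switches. The known limit theorems for this problem
require ergodicity and a parametric drift. We show that recurrence alone is
necessary and sufficient for consistent estimation. Under recurrence the errors
of the maximum likelihood and Bayesian estimators, normalized by local time,
have universal limit laws and exponential tails. No growth, mixing or regular
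variation condition is needed, and the drift may be merely measurable. For a
piecewise continuous drift we construct estimators which use no knowledge of
the coefficients and have the same limits. One of them is asymptotically
efficient. In the ergodic case we find exactly which moments converge under the
normalization $T$.
\end{abstract}

\section{Introduction}

Consider a Brownian motion which is pushed upwards whenever it is below an
unknown level $\th$:
$$
\d X_t=\rho\,\1_{\{X_t\le\th\}}\,\d t+\d W_t,\qquad 0\le t\le T,\quad\rho>0 .
$$
This simple threshold diffusion is null recurrent. The information about $\th$
is carried by the local time at $\th$, which is of order $\sqrt T$ and stays
random after normalization. The existing theory of threshold estimation does
not apply to it.

That theory concerns ergodic processes. Kutoyants \cite{Kut12} considered $k$
thresholds lying in known disjoint intervals and separating known regimes. He
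assumed that the jumps of the drift are bounded away from zero and that the
invariant law has exponential tails. His main theorem says that the maximum
likelihood estimator (MLE) and the Bayesian estimator (BE) converge at the rate
$T$, with all moments. Up to scale, the limits are the variables $\hat u$ and
$\tilde u$ defined by
\begin{equation}\label{uu}
Z(\hat u)=\sup_{u\in\RR}Z(u),\qquad
\tilde u=\frac{\int uZ(u)\,\d u}{\int Z(u)\,\d u},\qquad
Z(u)=e^{W(u)-|u|/2},
\end{equation}
where $W(\cdot)$ is a two-sided Wiener process. Recall that $\Ex\hat u^2=26$
and $\Ex\tilde u^2=16\zeta(3)$, see \cite{Ter,RS}. Su and Chan \cite{SC}
treated two linear regimes with unknown coefficients and an unknown diffusion
coefficient, again under ergodicity.

Outside the ergodic case, Lejay and Pigato \cite{LP} estimated a piecewise
constant drift with a known threshold. Brutsche, Hahn and Rohde \cite{BHR}
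estimated the threshold of the \emph{diffusion} coefficient of the oscillating
Brownian motion from discrete data. Their proof rests on self-similarity and
their limit is of Poisson type. Local time also enters the limits for threshold
regression with a nearly integrated threshold variable \cite{CS}. We know of no
limit theorem for drift thresholds of null recurrent diffusions, or for drift
thresholds between nonparametric regimes.

Our goal is to remove from the theorem of \cite{Kut12} the hypotheses which are
not needed, and to show that the remaining ones are.
\begin{itemize}
\item Suppose only that the likelihood exists and the parameter is
identifiable. Then the thresholds can be estimated consistently if and only if
the process is recurrent. In that case the MLE and BE, normalized by local
time, converge to $\hat u$ and $\tilde u$ with all moments (Theorem~\ref{T1}).
When the drift has jumps, the BE is efficient (Theorem~\ref{T2}).
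\item The same limits are attained when the coefficients are unknown and the
drift is only piecewise continuous (Theorem~\ref{T3}).
\item For stationary processes, the convergence of the $p$-th moment under the
normalization $T$ is equivalent to a tail condition on hitting times. If it
fails, no estimator has this property (Theorem~\ref{T4}).
\end{itemize}
All results are for continuous observations. Discrete sampling is not
considered.

Several ideas are borrowed. We pass from likelihood ratios to estimators as
Ibragimov and Khasminskii do \cite{IH}. Normalization by local time is standard
for recurrent diffusions \cite{DH}. Our sequence $a_T$ is a version of the
deterministic equivalent of Loukianova and Loukianov \cite{LL}. The asymptotic
independence of a martingale and its clock is known for a fixed additive
functional under regular variation \cite{HL}; we need it for shrinking supports
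and without regular variation. The adaptive estimators follow the two-stage
scheme of change-point regression \cite{Kor,MS}, see \cite{CYZ} for jumps in
the state domain of a time series. A shrinking observation window appears
already in \cite{Kut12}.

\section{Two Threshold Models}

We begin with two consequences of the general results. Throughout,
$\Lambda_T(x)$ is the jointly continuous local time of $X$, so that
$$
\int_0^T\varphi(X_t)\,\d\langle X\rangle_t=\int\varphi(x)\Lambda_T(x)\,\d x .
$$

\subsection{Threshold Bessel process}

Let $\kappa\ne0$ be known, $|\th|<1/2$, and
\begin{equation}\label{bes}
\d X_t=\frac{\kappa}{1-X_t}\1_{\{X_t\le\th\}}\,\d t
-\frac{\kappa}{1+X_t}\1_{\{X_t>\th\}}\,\d t+\d W_t .
\end{equation}
The conditions of \cite{Kut12} fail for every $\kappa$.

\begin{proposition}\label{P1}
If $\kappa<-1/2$, no consistent estimator of $\th$ exists. If $\kappa\ge-1/2$,
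the MLE satisfies
$$
\frac{4\kappa^2\Lambda_T(\th)}{(1-\th^2)^2}\,(\hat\th_T-\th)
\Longrightarrow\hat u
$$
with all moments. The rate of convergence is $\ln T$ for $\kappa=-1/2$,
$T^{\kappa+1/2}$ for $|\kappa|<1/2$, $T/\ln T$ for $\kappa=1/2$, and $T$ for
$\kappa>1/2$. In the last case, for the stationary process, the $p$-th absolute
moment of $T(\hat\th_T-\th)$ converges to that of its limit for all $\th$ if
and only if $p<\kappa-1/2$.
\end{proposition}
The proof is at the end of Section~\ref{S4}.

\subsection{Threshold Ornstein--Uhlenbeck process at zero}

Let $\rho_1\neq\rho_2$ be positive, $|\th|<1$, and
$$
\d X_t=-\rho_1X_t\1_{\{X_t\le\th\}}\,\d t-\rho_2X_t\1_{\{X_t>\th\}}\,\d t
+\sigma\,\d W_t .
$$
The value $\th=0$, at which the drift is continuous, is excluded in
\cite{Kut12}. Theorem~\ref{T1} applies with
$G(y)-G(0)=(\rho_2-\rho_1)^2y^3/(3\sigma^4)$. For $\th=0$ we have
$\Lambda_T(0)/T\to\sigma^2f(0)$, where $f$ is the invariant density. Hence
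$$
T^{1/3}\hat\th_T\Longrightarrow
\left(\frac{3\sigma^2\hat u}{(\rho_2-\rho_1)^2f(0)}\right)^{1/3}.
$$

\section{General Threshold Model}

\subsection{Threshold estimation}

The observed process $X^T=(X_t,\,0\le t\le T)$ takes values in an open interval
$\II\subset\RR$ and solves
\begin{equation}\label{model}
\d X_t=S(\th,X_t)\,\d t+\sigma(X_t)\,\d W_t,\quad
S(\th,x)=\sum_{j=1}^{k+1}S_j(x)\1_{\{\th_{j-1}<x\le\th_j\}},
\end{equation}
where $\th_0=-\infty$ and $\th_{k+1}=\infty$. The law of $X_0$ is arbitrary.
The parameter $\th=(\th_1,\dots,\th_k)$ belongs to an open convex set
$\Theta\subset\{\th_1<\dots<\th_k\}$. We suppose that
$\bar\Theta\subset(\alpha,\beta)^k$ for a compact interval
$\BB=[\alpha,\beta]\subset\II$. The projections $\Theta_j$ of $\Theta$ on the
axes may overlap. Put
$$
b_j=\frac{S_j}{\sigma^2},\qquad b(\th,x)=\frac{S(\th,x)}{\sigma(x)^2},\qquad
\delta_j=(b_j-b_{j+1})\1_{\bar\Theta_j}.
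$$

\medskip\noindent
${\cal ES}$. {\it The coefficients are measurable, $\sigma>0$, the functions
$\sigma^{-2}$ and $b_j$ are locally integrable, $\delta_j\in L^2(\BB)$, and the
solution does not leave $\II$ in finite time.}

\medskip\noindent
${\cal I}$. {\it If $\th\in\Theta$, $y\in\bar\Theta$ and $y\ne\th$, then
$S(y,\cdot)\neq S(\th,\cdot)$ on a set of positive Lebesgue measure.}

\medskip
Under ${\cal ES}$ there is a weak solution, unique in law
\cite[Section 5.5]{KS}. Its laws $\Pb_\th$ are equivalent on every finite time
interval. Condition ${\cal I}$ is identifiability. The scale function $s$ is
given by
$$
s(x)=\int_\alpha^x\frac{\d y}{\psi(y)},\qquad
\psi(x)=\exp\Big\{2\int_\alpha^xb(\th,y)\,\d y\Big\}.
$$
The process is recurrent if and only if the following condition holds.

\medskip\noindent
${\cal R}$. {\it $s(\II)=\RR$.}

\medskip\noindent
A change of $\th$ multiplies $\psi$ by a function bounded away from $0$ and
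$\infty$, uniformly in $\th$. So ${\cal R}$ does not depend on $\th$.

The natural coordinates of the problem are
$$
G_j(y)=\int_\alpha^y\delta_j(x)^2\,\d x,\qquad
G(\th)=\big(G_1(\th_1),\dots,G_k(\th_k)\big).
$$
By ${\cal I}$, each $G_j$ is strictly increasing on $\bar\Theta_j$. Let
$L(y,X^T)$ be the likelihood ratio with respect to a fixed point of $\Theta$.
We take its version continuous in $y$ (see Lemma~\ref{L3}). The MLE $\hat\th_T$
is any measurable maximizer of $L$ on $\bar\Theta$. Let $\tilde\eta_T$ be the
posterior mean of $\eta=G(\th)$, for a prior density of $\eta$ which is
continuous and positive on $G(\bar\Theta)$. The normalized errors
$\hat u_T,\tilde u_T\in\RR^k$ are
$$
\hat u_{j,T}=\Lambda_T(\th_j)\big[G_j(\hat\th_{j,T})-G_j(\th_j)\big],\qquad
\tilde u_{j,T}=\Lambda_T(\th_j)\big[\tilde\eta_{j,T}-G_j(\th_j)\big].
$$
Let $\hat{\bf u},\tilde{\bf u}\in\RR^k$ be such that the pairs
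$(\hat u_j,\tilde u_j)$ are independent copies of the pair \eqref{uu}. Finally,
for the process started at $\alpha$, put
$$
a_T=\Ex_\th\int_0^\infty e^{-t/T}\,\d\Lambda_t(\alpha).
$$

\begin{theorem}\label{T1}
Let the conditions ${\cal ES}$ and ${\cal I}$ hold.

{\rm (a)} If ${\cal R}$ fails, the laws $\Pb_\th$ of the infinite trajectory
are equivalent. Hence no estimator is consistent at two different points.

{\rm (b)} If ${\cal R}$ holds, then, uniformly on compacts $\KK\subset\Theta$,
the estimators $\hat\th_T$ and $\tilde\eta_T$ are consistent and
$$
(\hat u_T,\tilde u_T)\Longrightarrow(\hat{\bf u},\tilde{\bf u}).
$$
There are constants $C,c>0$, not depending on the law of $X_0$, such that
\begin{equation}\label{tail}
\sup_{T>0}\,\sup_{\th\in\KK}\Pb_\th\big\{|\hat u_T|+|\tilde u_T|>z\big\}
\le Ce^{-cz},\qquad z>0 .
\end{equation}
In particular, all moments converge.

{\rm (c)} Under ${\cal R}$ we have $a_T\to\infty$ and
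$\Lambda_T(\th_j)/\Lambda_T(\alpha)\to\psi(\th_j)$ in probability. The variable
$\lambda_T=\Lambda_T(\alpha)/a_T$ is bounded in probability away from $0$ and
$\infty$. In every limit point of $(\hat u_T,\tilde u_T,\lambda_T)$ the last
component is independent of the other two.
\end{theorem}

Thus $a_T$ is the exact rate of convergence in the coordinates $G$. The
variable $\lambda_T$ is not required to converge. Whenever
$\lambda_T\Rightarrow\lambda$, the limit of
$a_T[G_j(\hat\th_{j,T})-G_j(\th_j)]$ is $\hat u_j/(\psi(\th_j)\lambda)$.

\subsection{Jumps and asymptotic efficiency}

We return to the original coordinates under the following condition.

\medskip\noindent
${\cal J}$. {\it Each $\delta_j$ is continuous and has no zeros on
$\bar\Theta_j$.}

\medskip\noindent
Let $\tilde\th_T$ be the posterior mean of $\th$ for a prior density which is
continuous and positive on $\bar\Theta$. Put
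$$
I_{j,T}(\th)=\delta_j(\th_j)^2\Lambda_T(\th_j),\qquad
I_T(\th)={\rm diag}\big(I_{1,T}(\th),\dots,I_{k,T}(\th)\big).
$$

\begin{theorem}\label{T2}
Let ${\cal ES}$, ${\cal I}$, ${\cal R}$ and ${\cal J}$ hold. Then
Theorem~\ref{T1}{\rm (b),(c)} remains true with $\hat u_T$ and $\tilde u_T$
replaced by $I_T(\th)(\hat\th_T-\th)$ and $I_T(\th)(\tilde\th_T-\th)$. If the
law of $X_0$ does not depend on $\th$, then for every estimator $\bar\th_T$,
every nonempty open $V\subset\Theta$ and every $j$,
\begin{equation}\label{lb}
\liminf_{T\to\infty}\,\sup_{\th\in V}\Ex_\th
\big[I_{j,T}(\th)(\bar\th_{j,T}-\th_j)\big]^2\ge\Ex\tilde u^2 .
\end{equation}
The BE is asymptotically efficient: it gives equality whenever
$\bar V\subset\Theta$.
\end{theorem}

\subsection{All coefficients unknown}

Now the statistician knows only the interval $\BB$. For an interval
$A\subset\BB$ put
$$
Y(A)=\int_0^T\1_A(X_t)\,\d X_t,\qquad Q(A)=\int_A\Lambda_T(x)\,\d x,\qquad
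\bar b(A)=\frac{Y(A)}{Q(A)} .
$$
By Tanaka's formula $Y(A)$ is continuous in the endpoints of $A$. Let
$R_T=\min_\BB\Lambda_T$ and $h=R_T^{-1/6}$.

\emph{First step.} For $x\in[\alpha+3h,\beta-3h]$ define
$$
\Delta(x)=\bar b\big((x-h,x]\big)-\bar b\big((x,x+h]\big).
$$
Let $\xi_1$ be the smallest maximizer of $|\Delta|$. Let $\xi_i$ be the
smallest maximizer among the points at distance at least $3h$ from
$\xi_1,\dots,\xi_{i-1}$. Continue as long as such points exist.

\emph{Second step.} For each $\xi=\xi_i$ put
$$
\bar b_-=\bar b\big((\xi-3h,\xi-2h]\big),\qquad
\bar b_+=\bar b\big((\xi+2h,\xi+3h]\big).
$$
For $|y-\xi|\le2h$ define
$$
\ln L^*(y)=(\bar b_--\bar b_+)\Big[Y\big((\xi-2h,y]\big)
-\frac{\bar b_-+\bar b_+}2\,Q\big((\xi-2h,y]\big)\Big].
$$
Compute a maximizer of $L^*$ and the mean $\int yL^*\d y/\int L^*\d y$ over
this window.

These steps do not use $k$. Arrange $\xi_1,\dots,\xi_k$ in increasing order,
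and denote the corresponding vectors of maximizers and means by $\hat\th^*_T$
and $\tilde\th_T^*$. If fewer than $k$ points are produced, set all coordinates
equal to $\alpha$. The number of thresholds is estimated by
$$
\hat k_T=\#\{i:\ |\Delta(\xi_i)|>1/\ln R_T\}.
$$

\begin{theorem}\label{T3}
Let ${\cal ES}$, ${\cal I}$, ${\cal R}$ and ${\cal J}$ hold, and let the
functions $b_j$ be continuous on $\BB$. Then, uniformly on compacts
$\KK\subset\Theta$,
$$
\big(I_T(\th)(\hat\th^*_T-\th),\ I_T(\th)(\tilde\th^*_T-\th)\big)
\Longrightarrow(\hat{\bf u},\tilde{\bf u}).
$$
The bound \eqref{tail} holds for these errors with $z^{1/4}$ in place of $z$ on
the right. Hence all moments converge, and $\tilde\th_T^*$ attains the bound
\eqref{lb} of the model with known coefficients. If a common modulus of
continuity $\omega$ of the $b_j$ satisfies $\omega(h)\ln(1/h)\to0$ as $h\to0$,
then $\Pb_\th\{\hat k_T=k\}\to1$.
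\end{theorem}

The theorem covers every recurrent diffusion for which $S/\sigma^2$ is
piecewise continuous on $\BB$ with $k$ interior jumps. Indeed, extend the
pieces continuously and take for $\Theta$ a small box around the jump points.
The proof also shows that $I_{j,T}(\th)$ may be replaced in the limit law by
the statistic $(\bar b_--\bar b_+)^2\Lambda_T(\hat\th^*_{j,T})$. This gives
asymptotic confidence intervals for which one need not know whether the process
is ergodic.

Some condition on $\omega$ is unavoidable for the estimation of $k$. Fix
$\sigma$ and the drift outside $\BB$, and let $\bar k_T$ be consistent whenever
$b=S/\sigma^2$ is continuous on $\BB$. By Girsanov's formula and Scheff\'e's
lemma, the law of $X^T$ is continuous in total variation as a function of
$b\in L^2(\BB)$. Therefore the sets
$$
F_n=\big\{b\in L^2(\BB):\ \Pb_b\{\bar k_T=0\}\ge2/3\ \text{ for all }T\ge n\big\}
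$$
are closed, and they cover $C(\BB)$. By Baire's theorem one of them contains a
ball of $C(\BB)$. The $L^2$-closure of this ball contains functions with one
jump, and for these $\bar k_T$ is not consistent.

\subsection{Ergodic case}

Suppose that ${\cal R}$ holds and that $\psi/\sigma^2$ is integrable on $\II$.
The invariant density $f(\th,\cdot)$ is then proportional to $\psi/\sigma^2$.
By the ergodic theorem, almost surely
$$
\frac{I_{j,T}(\th)}T\longrightarrow\gamma_j^2
=\delta_j(\th_j)^2\sigma(\th_j)^2f(\th,\th_j)
=\frac{(S_j(\th_j)-S_{j+1}(\th_j))^2}{\sigma(\th_j)^2}f(\th,\th_j).
$$
Put $\Gamma={\rm diag}(\gamma_1^2,\dots,\gamma_k^2)$, and let $H_j$ be the
hitting time of $\th_j$. In this subsection $X_0$ has the density
$f(\th,\cdot)$. As in \cite{Kut12}, this factor is left out of the likelihood.

\begin{theorem}\label{T4}
Let ${\cal ES}$, ${\cal I}$ and ${\cal J}$ hold, and let the process be
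ergodic. Then
$$
T(\hat\th_T-\th)\Longrightarrow\Gamma^{-1}\hat{\bf u},\qquad
T(\tilde\th_T-\th)\Longrightarrow\Gamma^{-1}\tilde{\bf u}.
$$
For each $p>0$ the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $T^p\,\Pb_\th\{H_j>T\}\to0$ for all $j$ and all $\th\in\Theta$.
\item[\rm(ii)] For all $\th\in\Theta$,
$T^p\Ex_\th|\hat\th_T-\th|^p\to\Ex|\Gamma^{-1}\hat{\bf u}|^p$ and
$T^p\Ex_\th|\tilde\th_T-\th|^p\to\Ex|\Gamma^{-1}\tilde{\bf u}|^p$.
\item[\rm(iii)] There is an estimator $\bar\th_T$ such that, for all
$\th\in\Theta$, $T(\bar\th_T-\th)$ converges in distribution and its $p$-th
absolute moment converges to that of the limit, which is finite.
\end{itemize}
Under the conditions of Theorem~\ref{T3} the same is true for $\hat\th_T^*$ and
$\tilde\th_T^*$.
\end{theorem}

This contains the theorem of \cite{Kut12} for quadratic loss (the continuity of
the jumps is used in the proof given there). Indeed, it is assumed there that
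$\sigma^{-1}$ grows at most polynomially and that
${\rm sgn}(x)\,b(\th,x)\le-c<0$ for large $|x|$. For the process started at
$x>\th_j$, Kac's formula reads
$$
\Ex_xH_j^n=2n\int_{\th_j}^x\int_y^\infty
\frac{\psi(v)}{\psi(y)\sigma(v)^2}\,\Ex_vH_j^{n-1}\,\d v\,\d y ,
$$
and there is a symmetric formula for $x<\th_j$. By induction these moments grow
polynomially in $x$. Since $f$ has exponential tails, (i) holds for every $p$.

\section{Proofs}\label{S4}

We write $\Pb=\Pb_\th$ and let $\th$ range over a compact $\KK\subset\Theta$.
The constants $C,c>0$ may change from line to line. They do not depend on $T$,
on $\th\in\KK$ or on the initial law. A subscript $x$ in $\Pb_x$ indicates the
starting point. Put
$$
M_t(\varphi)=\int_0^t\varphi(X_v)\sigma(X_v)\,\d W_v,\qquad
\langle M(\varphi)\rangle_t=\int\varphi(x)^2\Lambda_t(x)\,\d x .
$$
Let $e_{x,y}=\1_{(x,y]}$ for $y\ge x$ and $e_{x,y}=-\1_{(y,x]}$ for $y<x$. Then
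$b(y,\cdot)-b(\th,\cdot)=\sum_j\delta_je_{\th_j,y_j}$ almost everywhere, and
Girsanov's formula gives
\begin{equation}\label{lr}
\ln\frac{L(y,X^T)}{L(\th,X^T)}=\sum_{j=1}^kM_T(\delta_je_{\th_j,y_j})
-\frac12\int\Big(\sum_{j=1}^k\delta_je_{\th_j,y_j}\Big)^2\Lambda_T\,\d x .
\end{equation}

Part (a) of Theorem~\ref{T1} follows by a standard argument. If ${\cal R}$
fails, the process eventually leaves $\BB$ for good
\cite[Proposition 5.5.22]{KS}. So the bracket in \eqref{lr} stays bounded, and
the likelihood ratio has a positive limit $\Pb_\th$-a.s. Hence
$\Pb_\th\ll\Pb_y$ on the infinite time interval, and the roles of $\th$ and $y$
can be exchanged.

From now on ${\cal R}$ holds. Put $\tau_r=\inf\{t:\Lambda_t(\alpha)>r\}$, so
that $H=\tau_0$ is the hitting time of $\alpha$. We use the following classical
facts.

\begin{itemize}
\item[F1.] The process $s(X)$ is a time-changed Brownian motion, and its local
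time at $s(x)$ is $\Lambda_t(x)/\psi(x)$. By the Ray--Knight theorems
\cite[Chapter XI]{RY}, the function
$s(x)\mapsto[\Lambda_{\tau_r}(x)-\Lambda_H(x)]/\psi(x)$ is, on each side of
$0$, a squared Bessel process of dimension $0$ started at $r$. For
$x\ge\alpha$, the function $s(x)\mapsto\Lambda_H(x)/\psi(x)$ is stochastically
dominated by a squared Bessel process of dimension $2$ started at $0$.
\item[F2.] The process $\tau_r-\tau_0$ is a subordinator without drift. Denote
its L\'evy measure by $\Pi$ and its Laplace exponent by $\Phi$, so that
$a_T=1/\Phi(1/T)$. Excursions from $\alpha$ which reach $x$ occur at the rate
$1/(2|s(x)|)$ per unit of local time \cite[Chapter XII]{RY}.
\item[F3.] The function $U(t)=\Ex_\alpha\Lambda_t(\alpha)$ is concave. Indeed,
its derivative is a multiple of the transition density $p(t;\alpha,\alpha)$,
which decreases in $t$ by its spectral representation
\cite[Sections 4.11 and 5.4]{IM}.
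\item[F4.] L\'evy processes whose values at time $1$ converge in law converge
in the Skorokhod space to a L\'evy process \cite[Corollary VII.3.6]{JS}.
\item[F5.] A continuous local martingale $M$ with $M_0=0$ and
$\langle M\rangle_\infty\le v$ satisfies
$\Pb\{\sup|M|>z\}\le2e^{-z^2/(2v)}$.
\end{itemize}

\subsection{Local time}

\begin{lemma}\label{L1}
For $r>0$ and $0<\varepsilon\le1$,
$$
\Pb\Big\{\sup_{x\in\BB}\big|\Lambda_{\tau_r}(x)/\psi(x)-r\big|>\varepsilon r\Big\}
\le Ce^{-c\varepsilon^2r}.
$$
\end{lemma}

\noindent{\it Proof.} Use F1. The length of $s(\BB)$ is bounded uniformly in
$\th$. The squared Bessel process of dimension $0$, stopped on reaching $2r$,
is a martingale whose bracket on $s(\BB)$ is at most $Cr$. Apply F5 to it with
$z=\varepsilon r/2$. The supremum of the process of dimension $2$ over $s(\BB)$
exceeds $\varepsilon r/2$ with probability at most $Ce^{-c\varepsilon r}$.
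\hfill$\square$

\medskip
Apply the lemma on a finite grid of values of $r/a$ and use the monotonicity of
$\Lambda_t$ in $t$. For every $R>0$ this gives, as $a\to\infty$ and uniformly
in $\th$,
\begin{equation}\label{lln}
\frac1a\sup_{t\le\tau_{Ra}}\,\sup_{x\in\BB}
\big|\Lambda_t(x)-\psi(x)\Lambda_t(\alpha)\big|\longrightarrow0
\quad\text{in probability}.
\end{equation}

\begin{lemma}\label{L2}
For $T>0$, $r\ge0$ and $x\in\BB$,
\begin{equation}\label{two}
\Pb\{\Lambda_T(\alpha)>r\}\le e^{1-r/a_T},\qquad
\Pb_x\{\tau_r\ge T\}\le\frac{C(1+r)}{a_T}.
\end{equation}
Moreover $U(T)\le2a_T$, and $a_T\to\infty$ uniformly in $\th$.
\end{lemma}

\noindent{\it Proof.} We have
$\Pb\{\tau_r<T\}\le e\,\Ex e^{-\tau_r/T}\le e^{1-r/a_T}$. This is the first
bound, and integrating it in $r$ gives $U(T)\le2a_T$.

After reaching $x$, an excursion lasts for a further time distributed as $H$
under $\Pb_x$. By F2, $\Ex_x(1-e^{-qH})\le2s(x)\Phi(q)$. Therefore
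$$
(1-e^{-1})\,\Pb_x\{\tau_r\ge T\}\le\Ex_x(1-e^{-\tau_r/T})\le(2s(x)+r)/a_T .
$$

Finally, let $[x_1,x_2]\subset\II$ contain $\alpha$ in its interior. By F1,
$\Ex_\alpha\Lambda_{\tau_1}(x)=\psi(x)$. Hence
$$
\Pb_\alpha\{\tau_1>t\}\le\frac1{2|s(x_1)|}+\frac1{2s(x_2)}
+\frac1t\int_{x_1}^{x_2}\frac{\psi(x)}{\sigma(x)^2}\,\d x .
$$
So $\tau_1$ is tight uniformly in $\th$, and
$\Phi(q)=-\ln\Ex_\alpha e^{-q\tau_1}\to0$ uniformly as $q\to0$.
\hfill$\square$

\medskip
The entrance time into $\BB$ is finite, and its law does not depend on $\th$.
Together with \eqref{two} this shows that, uniformly in $\th$ and in
probability,
\begin{equation}\label{hit}
H/T\longrightarrow0,\qquad\Lambda_T(\alpha)\longrightarrow\infty .
\end{equation}

\subsection{A bound valid for all $T$}

Let $d_1,\dots,d_k\in L^2(\BB)$ and $D_j(y)=\int_\alpha^yd_j^2\,\d x$. We shall
take either $d_j=\delta_j$ or $d_j=1$. Put
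${\cal T}_A=\inf\{t:\max_\BB\Lambda_t\ge A\}$.

\begin{lemma}\label{L3}
The field $M_t(d_je_{x,y})$ has a version continuous in $(t,x,y)$. For every
interval $J\subset\BB$ with $\int_Jd_j^2\,\d x\le v$,
$$
\Pb\Big\{\sup_{t\le{\cal T}_A}\,\sup_{x,y\in J}|M_t(d_je_{x,y})|>z\Big\}
\le Ce^{-cz^2/(Av)} .
$$
\end{lemma}

\noindent{\it Proof.} The bracket of $M(d_je_{x,y})$ at ${\cal T}_A$ is at most
$A|D_j(y)-D_j(x)|$. Cut $J$ into $2^m$ intervals of equal $d_j^2$-mass, for
$m=0,1,\dots$. Consider the event that some interval of some generation $m$
contributes more than $c_0z2^{-m/4}$ at some time $t\le{\cal T}_A$. By F5 its
probability is at most
$$
\sum_{m\ge0}2^{m+1}\exp\big\{-c_0^2z^22^{m/2}/(2Av)\big\}.
$$
For $z^2\ge Av$ this is at most $Ce^{-cz^2/(Av)}$, and for smaller $z$ there is
nothing to prove. Every interval with dyadic endpoints is a disjoint union of
at most two intervals from each generation. This proves the bound for dyadic
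endpoints if $c_0$ is small. The same estimate and the Borel--Cantelli lemma
give uniform continuity, and hence the continuous version. \hfill$\square$

\medskip
Put $N=\Lambda_T(\alpha)$. For $z\ge1$ let ${\cal E}_T(z)$ be the event that
$N\ge z$ and that, for all $y\in\BB$ and all $j$,
\begin{gather}
c_1N\le\Lambda_T(y)\le N/c_1,\label{prof}\\
|M_T(d_je_{\th_j,y})|\le z^{1/3}\big(z+N|D_j(y)-D_j(\th_j)|\big)^{2/3}.
\label{env}
\end{gather}
Here $c_1>0$ is a small constant.

\begin{lemma}\label{L4}
For all $T>0$ and $z\ge1$,
$$
\Pb\big(\{N\ge z\}\setminus{\cal E}_T(z)\big)
+\Pb\big\{N<z,\ \max_\BB\Lambda_T>Cz\big\}\le Ce^{-cz}.
$$
\end{lemma}

\noindent{\it Proof.} If $N<z$, then $T\le\tau_z$, so the second term is
bounded by Lemma~\ref{L1}. Consider the first. All the quantities involved
vanish until $X$ enters $\BB$. By the strong Markov property we may therefore
assume that $X_0=x\in\BB$.

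Let $r=2^n$, $n\ge0$, and $A_r=\{r\le N<2r\}$. On $A_r$ we have
$\tau_{r/2}\le T\le\tau_{2r}$. By Lemma~\ref{L1}, for small $c_1$ the
inequalities \eqref{prof} fail on $A_r$ with probability at most $Ce^{-cr}$.
The sum of these bounds over $r>z/2$ is at most $Ce^{-cz}$.

Let $B_r$ be the event that $A_r$ and \eqref{prof} hold but \eqref{env} fails.
On $B_r$ we have $T\le{\cal T}_{2r/c_1}$. Moreover, for some $j$ and $m\ge0$
there is a point $y$ with
$$
r|D_j(y)-D_j(\th_j)|\le2^mz,\qquad
|M_T(d_je_{\th_j,y})|>2^{2(m-1)/3}z .
$$
By Lemma~\ref{L3}, $\Pb(B_r)\le C\sum_m\exp\{-cz2^{m/3}\}\le Ce^{-cz}$.

This bound does not decay in $r$. But $B_r\subset A_r$, so
$\Pb(B_r)\le Ce^{-cz/2}\Pb(A_r)^{1/2}$. By \eqref{two},
$$
\Pb(A_r)\le C\min\big\{r/a_T,\ e^{-r/(2a_T)}\big\}.
$$
Hence $\sum_n\Pb(A_{2^n})^{1/2}\le C$, whatever the value of $a_T$. Summing
over $r$ completes the proof. \hfill$\square$

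\subsection{The limit field}

Let $T\to\infty$ along a sequence, and let the true value $\th$ depend on $T$
and converge to a point of $\Theta$. A limit which holds along all such
sequences holds uniformly on compacts. Assume that $D_j$ is strictly increasing
on $\bar\Theta_j$. For $u\in\RR$ define $y=y_{j,T}(u)$ by
$$
\Lambda_T(\th_j)\big[D_j(y)-D_j(\th_j)\big]=u .
$$
By \eqref{hit} and Lemma~\ref{L4}, this is well defined on any bounded set of
$u$ with probability tending to one. Put
$$
W_{j,T}(u)=M_T(d_je_{\th_j,y}),\qquad
q_{j,T}(u)=\Big|\int_{\th_j}^yd_j^2\Lambda_T\,\d x\Big| .
$$

\begin{proposition}\label{P2}
Locally uniformly in $u$, we have $q_{j,T}(u)\to|u|$ in probability and
$(W_{j,T})_{j\le k}\Rightarrow(W_j)_{j\le k}$, where the $W_j$ are independent
two-sided Wiener processes. The variables $\lambda_T$ are tight. In every joint
limit point, the limit $\lambda$ of $\lambda_T$ is positive and independent of
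$(W_j)$.
\end{proposition}

\noindent{\it Proof.} Write $a=a_T$. By \eqref{two}, $\lambda_T$ is tight, so
we may assume that $\lambda_T\Rightarrow\lambda$.

\emph{Step 1: deterministic normalization.} For $v\in\RR$ put
$\varphi_{j,v}=d_je_{\th_j,y}$, where $y$ is defined by
$D_j(y)-D_j(\th_j)=v/(a\psi(\th_j))$. The support of $\varphi_{j,v}$ shrinks to
$\th_j$, and the functions $\psi$ are equicontinuous on $\BB$. Let $\varphi$ be
a finite linear combination of the $\varphi_{j,v}$, and let $\varkappa$ be the
variance of the same combination of the $W_j(v)$. By \eqref{lln},
$$
\langle M(\varphi)\rangle_t=\varkappa\Lambda_t(\alpha)/a+o_{\Pb}(1)
$$
uniformly in $t\le\tau_{Ra}$, for every $R$. By the Dambis--Dubins--Schwarz
theorem there are Wiener processes $w_T$ such that
$M_t(\varphi)=w_T(\varkappa\Lambda_t(\alpha)/a)+o_\Pb(1)$, with the same
uniformity. Put
$$
V_T(r)=M_{\tau_{ar}}(\varphi)-M_H(\varphi).
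$$
It follows that $V_T\Rightarrow\sqrt\varkappa\,w$, where $w$ is a Wiener
process, and that
\begin{equation}\label{sub}
M_T(\varphi)=V_T(\lambda_T)+o_\Pb(1).
\end{equation}

\emph{Step 2: independence of the clock.} Define
$$
A_T(r)=\sum_{0<v\le ar}\min\Big\{\frac{\tau_v-\tau_{v-}}T,\ 2\Big\}.
$$
Since $M(\varphi)$ is an additive functional of $X$, the pair $(V_T,A_T)$ is a
L\'evy process. From $a\Phi(1/T)=1$ we get
\begin{align*}
\Ex A_T(1)&=a\int\min\{t/T,2\}\,\Pi(\d t)\le C,\\
-\ln\Ex e^{-A_T(1)}&=a\int\big(1-e^{-\min\{t/T,2\}}\big)\Pi(\d t)\ge1-e^{-2}.
\end{align*}
By F4, along a subsequence $(V_T,A_T)$ converges to a L\'evy process
$(\sqrt\varkappa\,w,A)$, where $A$ is a nonzero subordinator. The first
component has no jumps and the second has no Gaussian part. By the
L\'evy--It\^o decomposition they are independent.

\emph{Step 3: passage to the fixed time $T$.} For $0<t<2$ put
$$
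\lambda_T(t)=\inf\{r:A_T(r)>t\}=\Lambda_{H+tT}(\alpha)/a,\quad
\lambda(t)=\inf\{r:A(r)>t\}.
$$
For all $t$ outside a countable set, the monotone function $\lambda(\cdot)$ is
a.s.\ continuous at $t$. For such $t$,
$(V_T,\lambda_T(t))\Rightarrow(\sqrt\varkappa\,w,\lambda(t))$. If $t<1<t'$,
then \eqref{hit} shows that $\lambda_T(t)\le\lambda_T\le\lambda_T(t')$ with
probability tending to one. By F3 and Lemma~\ref{L2},
$$
\Ex\big[\lambda_T(t')-\lambda_T(t)\big]=\frac{U(t'T)-U(tT)}a
\le\frac{t'-t}t\cdot\frac{U(tT)}a\le\frac{2(t'-t)}t .
$$
Letting $t\uparrow1$ and $t'\downarrow1$, we obtain
$(V_T,\lambda_T)\Rightarrow(\sqrt\varkappa\,w,\lambda(1-))$. The variable
$\lambda(1-)$ is positive, independent of $w$, and distributed as $\lambda$. So
by \eqref{sub}
$$
\big(M_T(\varphi),\lambda_T\big)\Longrightarrow
\big(\sqrt{\varkappa\lambda}\;w(1),\lambda\big),
$$
with $w$ independent of $\lambda$. This limit does not depend on the
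subsequence chosen in Step 2.

\emph{Step 4: random normalization.} By the Cram\'er--Wold device, the
finite-dimensional laws of $((M_T(\varphi_{j,v}))_{j,v},\lambda_T)$ converge to
those of $((\sqrt\lambda\,W_j(v))_{j,v},\lambda)$, with $(W_j)$ independent of
$\lambda$. By \eqref{lln}, $T\le{\cal T}_{Ra}$ with probability close to one
when $R$ is large. On this event, Lemma~\ref{L3} bounds by
$Ce^{-c\varepsilon^2/(Rl)}$ the probability of an oscillation larger than
$\varepsilon$ on a given $v$-interval of length $l$. This gives tightness in
the space of continuous functions.

Now $W_{j,T}(u)=M_T(\varphi_{j,v})$ at $v=ua\psi(\th_j)/\Lambda_T(\th_j)$. By
\eqref{lln}, $v=(u/\lambda_T)(1+o_\Pb(1))$. So the limit is
$\sqrt\lambda\,W_j(u/\lambda)$. By scaling, these are independent two-sided
Wiener processes, independent of $\lambda$. Finally, \eqref{lln} and the
equicontinuity of $\psi$ give $q_{j,T}(u)\to|u|$. \hfill$\square$

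\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

Take $d_j=\delta_j$. For $\th\in\KK$ and $y\in\bar\Theta$ we have
\begin{equation}\label{sep}
c\,|G(y)-G(\th)|\le\int\Big(\sum_j\delta_je_{\th_j,y_j}\Big)^2\d x
\le C\,|G(y)-G(\th)| .
\end{equation}
Indeed, if $|y-\th|$ is smaller than a constant depending on $\KK$, the
supports are disjoint and the integral equals $\sum_j|G_j(y_j)-G_j(\th_j)|$.
The remaining pairs $(\th,y)$ form a compact set. On it the integral is
continuous, and it is positive by ${\cal I}$.

Put $u_j=\Lambda_T(\th_j)[G_j(y_j)-G_j(\th_j)]$ and
$Z_T(u)=L(y,X^T)/L(\th,X^T)$. We combine \eqref{lr}, \eqref{prof}, \eqref{env},
\eqref{sep} and the inequality
$z^{1/3}(z+v)^{2/3}\le\varepsilon v+C_\varepsilon z$. On ${\cal E}_T(z)$ this
gives, for all admissible $u$,
\begin{equation}\label{key}
-Cz-C|u|\le\ln Z_T(u)\le Cz-c|u| .
\end{equation}

Since $Z_T(\hat u_T)\ge1$, we get $|\hat u_T|\le Cz$ on ${\cal E}_T(z)$. On the
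same event the domain of $u$ contains a fixed cube around the origin. The prior
density is bounded above and below, so by \eqref{key} the posterior density of
$u$ is at most $Ce^{Cz-c|u|}$. Splitting the integral at $|u|=C'z$ with $C'$
large, we see that the posterior mean of $|u|$ is at most $Cz$. Thus
$|\tilde u_T|\le Cz$. If instead $\max_\BB\Lambda_T\le Cz$, then $|u|\le Cz$
for every $y\in\bar\Theta$. Lemma~\ref{L4} now gives \eqref{tail}.

For bounded $u$ the supports in \eqref{lr} are disjoint with probability
tending to one. Proposition~\ref{P2} then gives, locally uniformly and jointly
with any limit of $\lambda_T$,
$$
\ln Z_T(u)=\sum_j\Big[W_{j,T}(u_j)-\frac{q_{j,T}(u_j)}2\Big]
\Longrightarrow\sum_j\Big[W_j(u_j)-\frac{|u_j|}2\Big].
$$
The limit has a.s.\ a unique maximizer. By Lemma~\ref{L4} and \eqref{hit},
$$
\liminf_{T\to\infty}\Pb({\cal E}_T(z))\ge1-Ce^{-cz}.
$$
So, with probability as close to one as we wish, \eqref{key} confines the
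maximizer to a fixed compact set and provides an integrable majorant for
$(1+|u|)Z_T(u)$. The prior density at the point $u$ tends to its value at
$G(\th)$, locally uniformly in $u$. The continuous mapping theorem gives the
joint convergence of $\hat u_T$ and $\tilde u_T$, and their asymptotic
independence of $\lambda_T$. The other assertions of (c) follow from
Lemma~\ref{L2}, Proposition~\ref{P2} and \eqref{lln}. Consistency follows
because $\Lambda_T(\th_j)\to\infty$ and $G^{-1}$ is continuous.
Theorem~\ref{T1} is proved.

\medskip
Under ${\cal J}$ each $G_j$ is a $C^1$-diffeomorphism of $\bar\Theta_j$ onto
its image. A continuous positive prior density for $\th$ corresponds to one for
$\eta$. Moreover,
$$
I_{j,T}(\th)(y_j-\th_j)
=u_j\,\frac{\delta_j(\th_j)^2(y_j-\th_j)}{G_j(y_j)-G_j(\th_j)} .
$$
The last factor is bounded and tends to $1$ as $y_j\to\th_j$. The argument
above therefore proves the first assertion of Theorem~\ref{T2}. The efficiency
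of the BE follows from the uniform convergence of its second moment, once
\eqref{lb} is established.

To prove \eqref{lb}, take an open box $V'\subset V$ with the uniform prior. The
Bayes risk for the loss $I_{j,T}(y)^2(\bar\th_{j,T}-y_j)^2$ is minimized by
$$
\th^\circ_{j,T}=\frac{\int_{V'}y_j\,I_{j,T}(y)^2L(y,X^T)\,\d y}
{\int_{V'}I_{j,T}(y)^2L(y,X^T)\,\d y},
$$
defined arbitrarily when the denominator vanishes. Fix $\th\in V'$. On
${\cal E}_T(z)$ the ratio $I_{j,T}(y)/I_{j,T}(\th)$ is bounded above and below.
By \eqref{lln} it tends to $1$ in probability, locally uniformly in $u$. So it
can be treated as a factor of the prior, and
$I_{j,T}(\th)(\th^\circ_{j,T}-\th_j)\Rightarrow\tilde u_j$ under $\Pb_\th$. We
apply Fatou's lemma first under $\Pb_\th$ and then to the integral over $\th$.
The lower limit of the Bayes risk is at least $\Ex\tilde u^2$, and \eqref{lb}
follows.

\subsection{Proof of Theorem \ref{T3}}

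Take $d_j=1$, and work on the event ${\cal E}_T(z)\cap\{N\ge z^4\}$, where
$z\ge z_0$ and $z_0$ is large. By \eqref{prof}, $h$ is of order $N^{-1/6}$. For
every interval $A\subset\BB$,
$$
Y(A)=\int_Ab(\th,x)\Lambda_T(x)\,\d x+M_T(\1_A).
$$
If $A$ has length $h$, then \eqref{prof} and \eqref{env} give
$$
\frac{|M_T(\1_A)|}{Q(A)}\le\frac{Cz^{1/3}N^{2/3}}{N^{5/6}}\le CN^{-1/12}.
$$
So $\bar b(A)$ differs from a weighted mean of $b(\th,\cdot)$ over $A$ by at
most $CN^{-1/12}$. Put $\varepsilon=\omega(4h)+N^{-1/12}$. Both $h$ and
$\varepsilon$ are as small as we wish if $z_0$ is large. We obtain
\begin{equation}\label{scan}
|\Delta(\th_j)-\delta_j(\th_j)|\le C\varepsilon,\qquad
|\Delta(x)|\le C\varepsilon\quad\text{if }\min_j|x-\th_j|\ge h .
\end{equation}

As long as some threshold remains available in the first step, \eqref{scan}
forces the next point $\xi_i$ to lie at distance less than $h$ from a
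threshold. This choice removes the whole $h$-neighbourhood of that threshold
and removes no other threshold. Hence $\xi_1,\dots,\xi_k$ lie within $h$ of the
$k$ different thresholds. At these points $|\Delta|\ge c$, while
$|\Delta(\xi_i)|\le C\varepsilon$ for $i>k$. If $\omega(h)\ln(1/h)\to0$, then
$\varepsilon\ln R_T\to0$, which proves the assertion about $\hat k_T$.

Let $\xi$ be the point near $\th_j$, and put $\delta=\delta_j(\th_j)$. The two
intervals used in the second step lie on opposite sides of $\th_j$, within
distance $4h$ of it. Thus $\bar b_-=b_j(\th_j)+O(\varepsilon)$ and
$\bar b_+=b_{j+1}(\th_j)+O(\varepsilon)$. In the window, the function
$b(\th,x)-(\bar b_-+\bar b_+)/2$ equals $\delta/2+O(\varepsilon)$ to the left
of $\th_j$ and $-\delta/2+O(\varepsilon)$ to the right. Consequently, uniformly
in $|y-\xi|\le2h$,
\begin{equation}\label{pl}
\ln\frac{L^*(y)}{L^*(\th_j)}=(\delta+O(\varepsilon))\,M_T(e_{\th_j,y})
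-\frac{\delta^2+O(\varepsilon)}2\,\Big|\int_{\th_j}^y\Lambda_T\,\d x\Big| .
\end{equation}
This relation holds path by path, so no sample splitting is needed.

Put $u=I_{j,T}(\th)(y-\th_j)$. In this coordinate the window contains the
interval $|u|\le cN^{5/6}$. By \eqref{prof} and \eqref{env}, the function
\eqref{pl} satisfies \eqref{key}. As before, both normalized errors are at most
$Cz$. Off our event, Lemma~\ref{L4} shows that $\max_\BB\Lambda_T\le Cz^4$
except with probability $Ce^{-cz}$, and then the errors are at most $Cz^4$.
This proves the tail bound.

For fixed $z$ we have $\Pb\{N\ge z^4\}\to1$, and $\varepsilon\to0$ in
probability. By Proposition~\ref{P2}, the functions \eqref{pl} converge jointly
and locally uniformly to $\delta W_j(u/\delta^2)-|u|/2$. The processes
$\delta W_j(u/\delta^2)$ are again independent two-sided Wiener processes. The
convergence of the estimators now follows exactly as in Theorem~\ref{T1}.

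\subsection{Proofs of Theorem \ref{T4} and Proposition \ref{P1}}

The limit laws follow from Theorems~\ref{T2} and~\ref{T3}, since
$I_T(\th)/T\to\Gamma$. The implication (ii)$\Rightarrow$(iii) is trivial.

\emph{(i)$\Rightarrow$(ii).} Fix $j$ and $\th$. Let $\tau'_r$ be the inverse
local time at $\th_j$ of the process started at $\th_j$, and let $\Pi'$ be its
L\'evy measure. The probability $\Pb\{H_j>t\}$ is the long-run fraction of
times from which the next visit to $\th_j$ is more than $t$ away. By the law of
large numbers for excursions,
$$
\Pb\{H_j>t\}=\frac{\int(v-t)^+\,\Pi'(\d v)}{\int v\,\Pi'(\d v)} .
$$
So (i) gives $\Pi'((2t,\infty))=o(t^{-p-1})$. Choose $m$ with
$\max\{1,p\}<m<p+1$. Then $\Ex(\tau_1')^m<\infty$, and by Minkowski's
inequality $\Ex(\tau'_r)^m\le Cr^m$ for $r\ge1$. The strong Markov property
gives
$$
\Pb\{H_j\le T/2,\ \Lambda_T(\th_j)\le r\}\le\Pb\{\tau_r'\ge T/2\}\le C(r/T)^m,
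\qquad r\ge1 .
$$
Hence the variables $T(1+\Lambda_T(\th_j))^{-1}\1_{\{H_j\le T/2\}}$ are bounded
in $L^{m'}$ for every $m'<m$.

Let $\epsilon_T$ be the error of the $j$-th coordinate of any of the four
estimators. It is bounded. By Theorems~\ref{T2} and~\ref{T3}, the variables
$(1+\Lambda_T(\th_j))\epsilon_T$ are bounded in every $L^q$. By H\"older's
inequality, $T\epsilon_T\1_{\{H_j\le T/2\}}$ is bounded in $L^{p'}$ for some
$p'>p$. On the complementary event,
$$
T^p\,\Ex\big[|\epsilon_T|^p;\,H_j>T/2\big]\le CT^p\,\Pb\{H_j>T/2\}
\longrightarrow0 .
$$
This gives uniform integrability, and (ii) follows.

\emph{(iii)$\Rightarrow$(i).} Let $F_T=\{X_t>\th_j\text{ for all }t\le T\}$.
Take $y\in\Theta$ which differs from $\th$ only in that $y_j<\th_j$. Above
$\th_j$ the two drifts coincide and the two invariant densities are
proportional. So on $F_T$ the measure $\Pb_y$ is a constant multiple of
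$\Pb_\th$, and the constant does not depend on $T$. From
$|\th-y|\le|\bar\th_T-\th|+|\bar\th_T-y|$ we get
$$
T^p\,\Pb_\th(F_T)\le C\,\Ex_\th\big[T^p|\bar\th_T-\th|^p;F_T\big]
+C\,\Ex_y\big[T^p|\bar\th_T-y|^p;F_T\big].
$$
By (iii) both integrands are uniformly integrable as $T\to\infty$. By
recurrence the probability of $F_T$ tends to zero, and hence so does the
right-hand side. The event that $X$ stays below $\th_j$ is treated in the same
way, with $y_j>\th_j$. Theorem~\ref{T4} is proved.

\medskip
For the model \eqref{bes} we have $\delta(x)=2\kappa/(1-x^2)$ on $\bar\Theta$,
and $\psi(x)$ is of order $(1+|x|)^{-2\kappa}$. So the process is recurrent if
and only if $\kappa\ge-1/2$, and ergodic if and only if $\kappa>1/2$. The first
two assertions of Proposition~\ref{P1} follow from Theorems~\ref{T1}
and~\ref{T2}.

Until $\th$ is hit, $1+X$ (from above) and $1-X$ (from below) are Bessel
processes of index $-\mu$, where $\mu=\kappa+1/2$. The Laplace exponent of the
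inverse local time at $\th$ is therefore a sum of positive multiples of
$$
\sqrt{2q}\;K_{\mu-1}(x\sqrt{2q})\big/K_\mu(x\sqrt{2q}),\qquad x=1\pm\th,
$$
where $K_\mu$ is the Macdonald function. As $q\to0$ this is of order
$1/\ln(1/q)$, $q^\mu$, $q\ln(1/q)$ and $q$ for $\mu=0$, $0<\mu<1$, $\mu=1$ and
$\mu>1$ respectively. The bounds \eqref{two}, applied at the point $\th$, give
the stated rates.

Let $\mu>1$. A Bessel process of index $-\mu$ started at $x$ hits zero at a
time distributed as $x^2/(2\gamma)$, where $\gamma$ has the Gamma law with
shape $\mu$. Hence
$$
\Pb\{H_1>T\}\le C\int_{1/2}^\infty x^{-2\kappa}\min\{1,(x^2/T)^\mu\}\,\d x
\le CT^{1/2-\kappa}.
$$
By scaling, the starting points $x>\sqrt T$ give a lower bound of the same
order. So condition (i) of Theorem~\ref{T4} holds if and only if
$p<\kappa-1/2$, and this completes the proof.

\end{document}
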